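\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Er}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\pp}{\partial}
\newcommand{\ov}{\overline}

\title{\bf Quaternionic functional calculus:\\ a short proof that it is well defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colombo, Gentili, Sabadini and
Struppa \cite{cgss} that the integral defining a function of a bounded
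quaternionic operator depends neither on the contour nor on the imaginary
unit. As a function of the unit the integral is both even and affine, hence
constant. The proof uses only elementary complex analysis, and it works on
every axially symmetric neighborhood of the $S$-spectrum.
\end{abstract}

\section{Introduction}

If $T$ is a bounded operator on a complex Banach space and $f$ is holomorphic
near its spectrum, the Riesz--Dunford calculus sets
$$
f(T)=\frac{1}{2\pi i}\int_{\pp U}(\lambda\Id-T)^{-1}f(\lambda)\,d\lambda ,
$$
and Cauchy's theorem shows that the choice of the neighborhood $U$ of the
spectrum is irrelevant. For an operator on a quaternionic Banach space,
Colombo, Gentili, Sabadini and Struppa \cite{cgss} introduced the $S$-spectrum
and the $S$-resolvent operator $S^{-1}(s,T)$, and defined
\begin{equation}\label{intro}
f(T)=\frac{1}{2\pi}\int_{\pp U}S^{-1}(s,T)\,ds_I\,f(s)
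\end{equation}
for $f$ slice-regular on a ball containing the $S$-spectrum. Two choices are
now involved: an imaginary unit $I$, and a set $U$ in the plane
$L_I=\rr+I\rr$. The main theorem of their paper, \cite[Theorem 5.2]{cgss},
asserts that neither choice matters. The difficulty lies in $I$, because
Cauchy's theorem only compares contours in the same plane.

The argument sketched in \cite{cgss} expands $S^{-1}(s,T)$ in a series which
need not converge on $\pp U$. On a ball it can be completed by expanding $f$
as well and enlarging the contour for each monomial, but this does not apply
to general domains. For these we know of three approaches.

The standard one, see \cite{cs}, \cite[Chapter 3]{cgk}, \cite{cgks}, first
establishes Cauchy formulas with non commutative kernels, including an
operator-valued one on unbounded domains. It then takes nested contours in two
planes and interchanges a double integral. Vasilescu \cite{vas} complexifies
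the algebra of operators, constructs a calculus for stem functions, proves that
its values lie in the original algebra, and then identifies it with the
$S$-functional calculus. The third approach is the closest to ours. Gantner
\cite[Section 3]{gantner}, and Colombo and Gantner \cite{cg}, take an
intrinsic function and a contour symmetric about the real axis, pair conjugate
points, and compute that the imaginary units cancel. A general function can
then be written as a combination of four intrinsic ones, as in Benabdi and
Barraa \cite{bb}.

We use the same symmetry, but apply it to the unit instead of the contour. Let
$\Phi(I)$ be the integral (\ref{intro}). The units $I$ and $-I$ define the same
plane, so $\Phi$ is even. In the integrand all occurrences of $I$ stand next to
each other and $I^2=-1$, so $\Phi$ is affine. Therefore $\Phi$ is constant.
This needs no non commutative Cauchy formula, double integral, resolvent series
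or complexification. Unlike the third approach, it also needs no symmetric
contour, no pairing of arcs and no reduction to intrinsic functions. The
computation that remains is the single line (\ref{key}).

The complete proof consists of Lemma \ref{ball}, Lemma \ref{res} and Theorem
\ref{main}. The two lemmas are known in substance, and we prove them so that no
result of quaternionic analysis has to be quoted. Our contribution is the way
the unit is eliminated in Theorem \ref{main}. For completeness we also derive
the other properties of the calculus stated in \cite[Section 5]{cgss}, one of
which needs an additional hypothesis.

\section{Slice-regular functions and quaternionic operators}

\subsection{\it Slice-regular functions.}

Let $\hh$ be the algebra of quaternions and let $\Sp=\{I\in\hh: I^2=-1\}$. For
$I\in\Sp$ we identify the field $L_I=\rr+I\rr$ with $\cc$ by
$x+Iy\mapsto x+iy$. This gives $L_I$ an orientation. We put $ds_I=-I\,ds$.
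A subset of $\hh$ is {\it axially symmetric} if it is a union of sets $x+y\Sp$
with $x,y\in\rr$.

\begin{definition}
Let $\Omega\subseteq\hh$ be open and axially symmetric. A function
$f:\Omega\to\hh$ is regular if, for each $I\in\Sp$, its restriction to
$\Omega\cap L_I$ is real differentiable and satisfies
$(\pp_x+I\pp_y)f(x+Iy)=0$. It is a slice function if
\begin{equation}\label{slice}
f(x+Iy)=\alpha(x,y)+I\beta(x,y)\qquad (I\in\Sp,\ x+Iy\in\Omega)
\end{equation}
for some $\hh$-valued $\alpha,\beta$ not depending on $I$. We write
$\Er(\Omega)$ for the set of regular slice functions on $\Omega$.
\end{definition}

The first notion comes from \cite{gs}; for the second see \cite{gp}. The class
$\Er(\Omega)$ is the one used in the present form of the theory \cite{cgk}.

Given $I$, choose $J\in\Sp$ orthogonal to it. Then $\hh=L_I\oplus L_IJ$, and
left multiplication by $I$ preserves both summands. So a regular function
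splits on $\Omega\cap L_I$ as
\begin{equation}\label{split}
f=f_1+f_2J,\qquad f_1,f_2:\Omega\cap L_I\to L_I\ \hbox{ holomorphic}.
\end{equation}
The next lemma, essentially from \cite{gs}, shows that our class contains all
the functions admitted in \cite{cgss}.

\begin{lemma}\label{ball}
A regular function on a ball $B(0,R)$ is the sum of a power series
$\sum_{n\ge0}q^na_n$, and it is a slice function.
\end{lemma}

\begin{proof}
The Taylor series of $f_1$ and $f_2$ give $f(s)=\sum s^na_n$ on
$B(0,R)\cap L_I$, with absolute convergence. The $a_n$ are determined by the
values of $f$ on the real axis, so they do not depend on $I$. Writing
$(x+iy)^n=u_n+iv_n$ with $u_n,v_n$ real, we obtain (\ref{slice}) with
$\alpha=\sum u_na_n$ and $\beta=\sum v_na_n$.
\end{proof}

\subsection{\it Contours.}

We use Cauchy's theorem in its classical form \cite[Section VII.4]{conway}.
Let $g$ be holomorphic on an open set $G\subseteq\cc$, with values in a complex
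Banach space, and let $\Gamma$ be a finite system of closed rectifiable curves
in $G$ with index $0$ at every point outside $G$. Then $\int_\Gamma g(z)\,dz=0$.

By a {\it Cauchy domain} we mean a bounded open plane set $U$, not necessarily
connected, whose boundary is a finite system of closed rectifiable curves,
oriented so as to have index $1$ on $U$ and $0$ outside $\ov U$. If $K$ is a
compact subset of an open plane set $G$, there is a Cauchy domain $U$ with
$K\subset U$ and $\ov U\subset G$; see the same reference.

\subsection{\it Bounded operators.}

Let $V\ne\{0\}$ be a two-sided quaternionic Banach space, and let $\B(V)$ be
the real Banach algebra of bounded right linear operators on $V$, with identity
$\Id$. We identify $a\in\hh$ with the operator $v\mapsto av$. Then $\hh$ is a
real subalgebra of $\B(V)$, the products $aX$ and $Xa$ have the same meaning as
in \cite{cgss}, and $\|Xa\|=\|X\|\,|a|$. In particular, if the scalars of $L_I$
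act by multiplication {\it on the right}, then $\B(V)$ is a complex Banach
space. We denote it by $\B_I$.

\section{The $S$-resolvent operator as a complex resolvent}

\begin{definition}\label{defS}
(The $S$-spectrum and the $S$-resolvent operator, \cite{cgss})
For $T\in\B(V)$ and $s=x+Iy$ put
$$
Q_s=T^2-2Re[s]\,T+|s|^2=(T-x)^2+y^2 .
$$
The $S$-spectrum $\sigma_S(T)$ consists of those $s\in\hh$ for which $Q_s$ has
no inverse in $\B(V)$. For all other $s$ we set
$$
S^{-1}(s,T)=Q_s^{-1}(\ov s-T).
$$
\end{definition}

The $S$-spectrum is closed, because the invertible operators form an open set.
It is axially symmetric, because $Q_{x+Iy}$ does not depend on $I$.

The map $\Lambda X=TX$ is a bounded complex linear operator on $\B_I$, and
$(s-\Lambda)X=Xs-TX$ for $s\in L_I$. The factorization in the next proof is
used in \cite{gantner} and \cite{bb}, with $V$ in place of $\B(V)$. For
holomorphy in a complex Banach space of operators, see also \cite{gr}.

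\begin{lemma}\label{res}
For $s\in L_I\setminus\sigma_S(T)$ the operator $s-\Lambda$ is invertible, and
$$
S^{-1}(s,T)=(s-\Lambda)^{-1}\Id .
$$
In particular $S^{-1}(\cdot,T)$ is holomorphic on $L_I\setminus\sigma_S(T)$,
with values in $\B_I$.
\end{lemma}

\begin{proof}
The operators $s-\Lambda$ and $\ov s-\Lambda$ commute, and their product
$\Lambda^2-2Re[s]\Lambda+|s|^2$ is the invertible map $X\mapsto Q_sX$. Hence
$s-\Lambda$ has the inverse $X\mapsto Q_s^{-1}(X\ov s-TX)$. Take $X=\Id$, and
recall that the resolvent of a complex operator is holomorphic.
\end{proof}

The lemma contains the $S$-resolvent equation of \cite{cgss},
\begin{equation}\label{reseq}
S^{-1}(s,T)s-TS^{-1}(s,T)=\Id .
\end{equation}
It also gives the following facts, which the proof of Theorem \ref{main} does
not use.

\begin{corollary}\label{compact}
The $S$-spectrum is compact, nonempty and contained in $\{|s|\le\|T\|\}$. For
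$|s|>\|T\|$ we have $S^{-1}(s,T)=\sum_{n\ge0}T^ns^{-1-n}$.
\end{corollary}

\begin{proof}
If $X\mapsto Q_sX$ is bijective, choose $Y$ with $Q_sY=\Id$. Then
$Q_s(YQ_s-\Id)=0$, so $YQ_s=\Id$ and $Q_s$ is invertible. By the factorization
above, $s\in L_I$ therefore lies in $\sigma_S(T)$ exactly when $s$ or $\ov s$
lies in the spectrum of $\Lambda$. That spectrum is nonempty, and
$\|\Lambda\|\le\|T\|$. This proves the first assertion, and the Neumann series
for $(s-\Lambda)^{-1}$ proves the second.
\end{proof}

\section{The functional calculus}

Fix $T\in\B(V)$ and an axially symmetric open set $\Omega\supseteq\sigma_S(T)$.
We call a Cauchy domain $U\subset L_I$ {\it admissible} if it contains
$L_I\cap\sigma_S(T)$ and $\ov U\subset\Omega$. The conditions on $\pp U$ and
$\ov U$ are the usual ones for a Cauchy integral, and are implicit in
\cite{cgss}. No symmetry is required of $U$.

\begin{theorem}\label{main}
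(Independence of the contour and of the unit)
Let $f\in\Er(\Omega)$; in particular, $f$ may be any regular function on a ball
$\Omega=B(0,R)$ containing $\sigma_S(T)$. Then
$$
\frac{1}{2\pi}\int_{\pp U}S^{-1}(s,T)\,ds_I\,f(s)
$$
has the same value for all $I\in\Sp$ and all admissible $U\subset L_I$.
\end{theorem}

\begin{proof}
{\it Step 1: the contour.} Fix $I$. By (\ref{split}) the integrand is
$$
S^{-1}(s,T)f_1(s)\,ds_I+S^{-1}(s,T)f_2(s)\,ds_I\,J .
$$
By Lemma \ref{res}, both functions $S^{-1}(s,T)f_\ell(s)$ are holomorphic on
$G=(\Omega\cap L_I)\setminus\sigma_S(T)$. If $U$ and $U'$ are admissible, then
$\pp U-\pp U'$ lies in $G$ and has index $0$ outside $G$. By Cauchy's theorem
the integral does not depend on $U$. Call it $\Phi(I)$.

\smallskip\noindent
{\it Step 2: $\Phi$ is even.} Since $L_{-I}=L_I$, the same set $U$ can be used
for $I$ and for $-I$. Passing from $I$ to $-I$ reverses the orientation of
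$\pp U$ and changes the sign of $ds_I$. Hence $\Phi(-I)=\Phi(I)$.

\smallskip\noindent
{\it Step 3: $\Phi$ is affine.} Now take an admissible set in one plane and,
for every $I$, compute $\Phi(I)$ on the set in $L_I$ with the same coordinates
$(x,y)$. This set is admissible because $\Omega$ and $\sigma_S(T)$ are axially
symmetric. Parametrize its boundary by arc length, $s=x(t)+Iy(t)$, so that
$ds_I=(y'-Ix')\,dt$. By Definition \ref{defS} and (\ref{slice}),
$$
S^{-1}(s,T)=A+BI,\qquad ds_I\,f(s)=(a+Ib)\,dt ,
$$
where
$$
A=Q_s^{-1}(x-T),\quad B=-yQ_s^{-1},\quad
a=y'\alpha+x'\beta,\quad b=y'\beta-x'\alpha
$$
depend on $t$ but not on $I$. Since $I^2=-1$,
\begin{equation}\label{key}
(A+BI)(a+Ib)=(Aa-Bb)+(AIb+BIa).
\end{equation}
The last bracket changes sign with $I$. Together with Step 2, this gives
\begin{equation}\label{free}
\Phi(I)=\frac{\Phi(I)+\Phi(-I)}{2}=\frac1{2\pi}\int(Aa-Bb)\,dt ,
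\end{equation}
and the right-hand side does not depend on $I$.
\end{proof}

\begin{remark}{\rm
Holomorphy enters only in Step 1. If $U$ is symmetric about the real axis, its
copies in $L_I$ and $L_{-I}$ are the same set, and Steps 2 and 3 work without
Step 1. Thus the integral of $K(s)\,ds_I\,f(s)$ over the copy of $\pp U$ in
$L_I$ is independent of $I$ for every slice function $f$ and every
$\B(V)$-valued kernel $K(x+Iy)=A(x,y)+B(x,y)I$, provided that it converges
absolutely for each $I$. Here $U$ may also be an unbounded sector. Integrals
over the boundary of a sector occur in \cite{cps}, where independence of the
unit is obtained through a double integral and a limiting argument.}
\end{remark}

\begin{definition}
For $f\in\Er(\Omega)$ we denote by $f(T)$ the common value of the integrals in
Theorem \ref{main}.
\end{definition}

Clearly $(f+g)(T)=f(T)+g(T)$ and $(fc)(T)=f(T)c$ for $c\in\hh$. We turn to the
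remaining properties of the calculus, all of which are known \cite{cgk}.

\begin{theorem}\label{poly}
(Monomials and power series)
If $f(q)=q^mc$ with $m\ge0$ and $c\in\hh$, then $f(T)=T^mc$. If
$f(q)=\sum q^na_n$ on a ball $B(0,R)\supseteq\sigma_S(T)$, then
$f(T)=\sum T^na_n$.
\end{theorem}

\begin{proof}
For a monomial take $\Omega=\hh$ and let $U$ be a disc centered at $0$ of radius
greater than $\|T\|$. Integrate the series of Corollary \ref{compact} term by
term, using $\int_{\pp U}s^{m-n-1}ds_I=2\pi\delta_{mn}$. The second assertion
follows because $\sum s^na_n$ converges uniformly on compact subsets of the
ball.
\end{proof}

A function $\phi\in\Er(\Omega)$ is {\it intrinsic} if $\alpha$ and $\beta$ in
(\ref{slice}) are real. Power series with real coefficients are examples. Such
a function maps $\Omega\cap L_I$ holomorphically into $L_I$, and (\ref{slice})
and (\ref{split}) show that $\phi f\in\Er(\Omega)$ whenever $f\in\Er(\Omega)$.
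Thanks to Lemma \ref{res}, the next proof can follow the classical one, without
the two-variable $S$-resolvent equation of \cite{acgs}.

\begin{theorem}\label{product}
(Product rule)
If $\phi,f\in\Er(\Omega)$ and $\phi$ is intrinsic, then
$(\phi f)(T)=\phi(T)f(T)$.
\end{theorem}

\begin{proof}
In formula (\ref{free}) for $\phi(T)$ the coefficients $a,b$ are real, so
$\phi(T)$ commutes with $T$. Choose admissible sets $U,U'\subset L_I$ with
$\ov U\subset U'$. We claim that, for $s\in\pp U'$,
\begin{equation}\label{claim}
\phi(T)S^{-1}(s,T)=\frac1{2\pi}\int_{\pp U}S^{-1}(p,T)\,dp_I\,\phi(p)(s-p)^{-1}.
\end{equation}
Apply the injective operator $s-\Lambda$ to both sides. By (\ref{reseq}) the
left side becomes $\phi(T)$. So does the right side, because
$$
(s-\Lambda)S^{-1}(p,T)=S^{-1}(p,T)(s-p)+\Id
$$
and $\int_{\pp U}dp_I\,\phi(p)(s-p)^{-1}=0$ for $s\notin\ov U$. This proves the
claim.

Multiply (\ref{claim}) on the right by $ds_I\,f(s)/2\pi$, integrate over
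$\pp U'$, and interchange the integrals. The classical Cauchy formula for $f_1$
and $f_2$ gives $\frac1{2\pi}\int_{\pp U'}(s-p)^{-1}ds_I\,f(s)=f(p)$ for
$p\in\pp U$, and the result follows.
\end{proof}

\begin{theorem}\label{riesz}
(Spectral decomposition)
Let $L_I\cap\sigma_S(T)=\sigma_1\cup\sigma_2$, and let $U_1\supseteq\sigma_1$
and $U_2\supseteq\sigma_2$ be Cauchy domains in $L_I$ with disjoint closures.
For $\ell=1,2$ and $m\ge0$ put
$$
T_\ell^{(m)}=\frac1{2\pi}\int_{\pp U_\ell}S^{-1}(s,T)\,ds_I\,s^m,
\qquad P_\ell=T_\ell^{(0)} .
$$
Then:
\begin{itemize}
\item[(I)] $T_1^{(m)}+T_2^{(m)}=T^m$, and in particular $P_1+P_2=\Id$;
\item[(II)] $T_\ell^{(m)}=T^mP_\ell$;
\item[(III)] if $\sigma_1$ and $\sigma_2$ are symmetric about the real axis,
then $P_\ell^2=P_\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (I) is Theorem \ref{poly} with $U=U_1\cup U_2$. From (\ref{reseq}) and
$\int_{\pp U_\ell}s^m\,ds_I=0$ we get $T_\ell^{(m+1)}=TT_\ell^{(m)}$, which
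proves (II).

In (III), the spheres $x+y\Sp$ through the points of $\sigma_1$ and of
$\sigma_2$ form two disjoint compact sets with union $\sigma_S(T)$. For small
$\varepsilon$ their $\varepsilon$-neighborhoods $\Omega_1,\Omega_2$ are disjoint
and axially symmetric. The characteristic function $\chi_\ell$ of $\Omega_\ell$
is an intrinsic element of $\Er(\Omega_1\cup\Omega_2)$. By Cauchy's theorem we
may shrink $U_\ell$ so that $\ov U_\ell\subset\Omega_\ell$. Then
$P_\ell=\chi_\ell(T)$, and Theorem \ref{product} applies to
$\chi_\ell^2=\chi_\ell$.
\end{proof}

We conclude by showing that two of the hypotheses above cannot be dropped.

\begin{example}{\rm
Let $V=\hh$ and $Tv=jv$. Then $\sigma_S(T)=\Sp$. Moreover
$S^{-1}(s,T)=(s+j)(s^2+1)^{-1}$, since this quaternion solves $Xs-jX=1$.

\smallskip\noindent
1. On $\Omega=\hh\setminus\rr$ let
$f(x_0+ix_1+jx_2+kx_3)=x_1^2/(x_1^2+x_2^2+x_3^2)$. This function is constant on
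each $\Omega\cap L_I$, hence regular. By Theorem \ref{poly}, applied to that
constant, the integral (\ref{intro}) equals $f(I)$, which is $1$ for $I=i$ and
$0$ for $I=j$. So on a general domain Theorem \ref{main} needs condition
(\ref{slice}), which is automatic on a ball.

\smallskip\noindent
2. Take $I=i$, $\sigma_1=\{i\}$ and $\sigma_2=\{-i\}$. Computing the residue at
$i$ gives $P_1=(i+j)(2i)^{-1}=(1+k)/2$, whose square is $k/2$. So the symmetry
assumption in Theorem \ref{riesz}(III), which is not stated in
\cite[Theorem 5.6]{cgss}, is needed.}
\end{example}

\begin{thebibliography}{99}

\bibitem{acgs} D. Alpay, F. Colombo, J. Gantner, I. Sabadini, {\em A new
resolvent equation for the $S$-functional calculus}, arXiv:1310.7626.

\bibitem{bb} E.H. Benabdi, M. Barraa, {\em A new approach to the $S$-functional
calculus}, arXiv:2005.10136.

\bibitem{cg} F. Colombo, J. Gantner, {\em An application of the $S$-functional
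calculus to fractional diffusion processes}, arXiv:1803.10528.

\bibitem{cgk} F. Colombo, J. Gantner, D.P. Kimsey, {\em Spectral Theory on the
$S$-Spectrum for Quaternionic Operators}, Operator Theory: Advances and
Applications, Vol. 270, Birkh\"auser, 2018.

\bibitem{cgks} F. Colombo, J. Gantner, D.P. Kimsey, I. Sabadini,
{\em Universality property of the $S$-functional calculus, noncommuting matrix
variables and Clifford operators}, arXiv:2112.05204.

\bibitem{cgss} F. Colombo, G. Gentili, I. Sabadini, D.C. Struppa, {\em Non
commutative functional calculus: bounded operators}, arXiv preprint, August
2007.

\bibitem{cps} F. Colombo, S. Pinton, P. Schlosser, {\em The
$H^\infty$-functional calculi for the quaternionic fine structures of Dirac
type}, arXiv:2312.02064.

\bibitem{cs} F. Colombo, I. Sabadini, {\em On some properties of the
quaternionic functional calculus}, J. Geom. Anal., {\bf 19} (2009), 601--627.

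\bibitem{conway} J.B. Conway, {\em A Course in Functional Analysis}, second
edition, Graduate Texts in Mathematics, Vol. 96, Springer, 1990.

\bibitem{gantner} J. Gantner, {\em Operator theory on one-sided quaternionic
linear spaces: intrinsic $S$-functional calculus and spectral operators},
arXiv:1803.10524.

\bibitem{gs} G. Gentili, D.C. Struppa, {\em A new theory of regular functions
of a quaternionic variable}, Adv. Math., {\bf 216} (2007), 279--301.

\bibitem{gp} R. Ghiloni, A. Perotti, {\em Slice regular functions on real
alternative algebras}, Adv. Math., {\bf 226} (2011), 1662--1691.

\bibitem{gr} R. Ghiloni, V. Recupero, {\em Semigroups over real alternative
*-algebras: generation theorems and spherical sectorial operators},
arXiv:1402.6443.

\bibitem{vas} F.-H. Vasilescu, {\em Spectrum and analytic functional calculus
in real and quaternionic frameworks}, arXiv:2003.05263.

\end{thebibliography}
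\end{document}
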